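# A short energy proof of the Hillairet–Wu effective viscosity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillairet and Wu compared the Stokes flow around many well-separated rigid particles of arbitrary shapes with the flow of an effective fluid. Their proof uses the method of reflections, a far-field expansion and a discrete Calderón–Zygmund inequality. We prove their estimate without these tools. All interactions between particles are controlled by one energy inequality, in which the error appears on both sides and is absorbed. The argument covers the whole range $1\le p<3/2$ and improves the rate for $p\le 6/5$.

## 1. The theorem

Let $\mathbb S$ be the space of symmetric trace-free $3\times3$ matrices. Write $Du=\frac12(\nabla u+\nabla u^\top)$ and $\Sigma(u,q)=2Du-q\,\mathrm{Id}$. The viscosity of the fluid does not affect the velocities, so we set it to $1$.

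**The particles.** Fix a compact set $K\subset\mathbb R^3$. We consider $N\ge2$ smooth connected open sets $B_l$, with centres of mass $x_l$, such that

$$
B_l\subset K\cap B(x_l,a),\qquad d:=\min_{k\ne l}|x_k-x_l|>4a. \tag{H}
$$

These are hypotheses (H1)–(H2) of [HW]. No uniformity of the shapes is assumed.

Given $A\in\mathbb S$, let $u_N$ be the velocity of the suspension in the strain flow $Ax$. It solves $\operatorname{div}\Sigma(u_N,q_N)=0$ and $\operatorname{div}u_N=0$ outside the particles, and is a rigid motion on each $B_l$. The difference $u_N-Ax$ has finite energy and vanishes at infinity. Each particle is free of force and torque:

$$
\int_{\partial B_l}\Sigma(u_N,q_N)n=0,\qquad \int_{\partial B_l}(x-x_l)\times\Sigma(u_N,q_N)n=0 .
$$

The normal $n$ points into the particle.

**The effective fluid.** Let $Ax+U_l[A]$ be the solution of the same problem when only $B_l$ is present, and let $P_l[A]$ be its pressure. As in [HW], define linear maps $M_l:\mathbb S\to\mathbb S$ by

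$$
M_lA:S=\int_{\partial B_l}\Big(-\Sigma(U_l[A],P_l[A])n\otimes(x-x_l)+2U_l[A]\otimes n\Big):S \qquad (S\in\mathbb S), \tag{1}
$$

and put

$$
\mathbb M_N=\frac{3}{4\pi a^3}\sum_{l=1}^N M_l\,\mathbf 1_{B(x_l,a)} .
$$

Let $\mathbb M$ be any small bounded measurable field of linear maps $\mathbb S\to\mathbb S$, supported in $K$. It is called $\mathbb M_{\rm eff}$ in [HW]. The effective velocity $u_c$ solves

$$
-\operatorname{div}\big((2+\mathbb M)Du_c-q_c\,\mathrm{Id}\big)=0,\qquad \operatorname{div}u_c=0\quad\text{in }\mathbb R^3,\qquad u_c-Ax\in\dot H^1(\mathbb R^3). \tag{2}
$$

Set

$$
\phi=\frac{a^3}{d^3},\qquad m=\|\mathbb M\|_{L^\infty},\qquad \eta=\|\mathbb M_N-\mathbb M\|_{\dot H^{-1}(\mathbb R^3)} .
$$

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Assume (H) and $\phi,m\le\varepsilon_0$. Then, for every bounded open set $\Omega$ and every $1\le p<3/2$,*

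$$
\|u_N-u_c\|_{L^p(\Omega)}\le C(p,K,\Omega)\,|A|\,\big(\eta+\phi^{1+\theta}+m^2\big),\qquad \theta=\frac1p-\frac23 . \tag{3}
$$

*For $1\le p\le6/5$, the term $\phi^{1+\theta}$ can be replaced by the smaller term $\phi^{3/2}$.*

Estimate (3) is Theorem 1.1 of [HW], with one necessary correction. The arXiv version of [HW] prints $2(1+\mathbb M)$ where (2) has $2+\mathbb M$. For balls of radius $a$ one has $\mathbb M_N=5\sum_l\mathbf 1_{B_l}$, so it is (2) that gives Einstein's coefficient $5/2$. Section 6.2 shows that the estimate is false with the printed factor.

## 2. Earlier work and what is new

Niethammer and Schubert [NS] proved a local form of Einstein's formula for spheres when $\phi\log N$ is small. The logarithm comes from summing pair interactions, which decay like $|x_k-x_l|^{-3}$. Hillairet and Wu [HW] removed it and allowed arbitrary shapes. They expand each one-particle flow at infinity, uniformly in the shape, and control the method of reflections by a discrete Calderón–Zygmund inequality.

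Later work gave other approaches to related statements.

- Höfer [H] obtained sharper rates for the method of reflections for spheres, using orthogonal projections and Calderón–Zygmund estimates.
- Gérard-Varet [G] gave a test-function method for the scalar analogue. Gérard-Varet and Höfer [GH] developed it for spheres in Stokes flow, in the limit $N\to\infty$. They use the explicit flow around a sphere and $L^q$ estimates for singular integrals.
- Duerinckx and Gloria [DG] proved Einstein's formula, with optimal errors, for the homogenized tensor of a stationary random suspension with general shapes.

The papers [G, GH, DG] allow much weaker separation of the particles, which we do not address. I know of no other proof of the finite-$N$ estimate (3) for arbitrary shapes.

**What is new.** The main point is inequality (9) below. We never estimate an individual pair interaction. Instead, we express the total field acting on a particle through the unknown error, and absorb that error. There is no iteration, far-field expansion, Calderón–Zygmund theory or Bogovskii operator. The proof rests on three elementary lemmas, all proved here, and uses no result of [HW].

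We also give a short argument for $p=1$, where the integral $\int_{|x|>a}|x|^{-3p}dx$ used in [HW, §5] diverges. This argument produces the improved rate $\phi^{3/2}$.

**Borrowed ideas.** The orthogonality formulation is standard in this subject; see [NS, H]. The gain of a factor $\phi^{1/2}$ by testing against a Lipschitz Stokes flow comes from Gérard-Varet and Mecherbet [GM, Proposition 3.2]; see also [GH]. Localizing the energy in disjoint cells is in the spirit of the variational arguments of [HM, DG].

## 3. Weak formulation

By linearity we assume $|A|=1$. The letter $C$ denotes absolute constants, while $\lesssim$ allows dependence on $p,K,\Omega$. We take $\varepsilon_0\le32^{-3}$, so that $a\le d/32$. Put

$$
B_l^*=\overline{B(x_l,2a)},\qquad O_l=B(x_l,d/2).
$$

The balls $O_l$ are disjoint, and their centres lie in the convex hull of $K$. Hence $d\le\operatorname{diam}K$ and $Nd^3\lesssim1$. This gives

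$$
a\lesssim\phi^{1/3},\qquad Na^3\lesssim\phi . \tag{4}
$$

We work in the Hilbert space

$$
H=\{z\in L^6(\mathbb R^3)^3:\ \nabla z\in L^2,\ \operatorname{div}z=0\},\qquad
\langle y,z\rangle=\int\nabla y:\nabla z=2\int Dy:Dz ,
$$

with norm $\|\cdot\|$. For $I\subset\{1,\dots,N\}$, let

$$
W_I=\{z\in H:\ Dz=0\text{ on }B_l\text{ for all }l\in I\}.
$$

Write $W_l=W_{\{l\}}$ and $W=W_{\{1,\dots,N\}}$.

Set $v=u_N-Ax$. The weak forms of the $N$-particle and one-particle problems are

$$
\begin{aligned}
&v\perp W, && Dv=-A\ \text{ on every }B_l,\\
&U_l[S]\perp W_l, && DU_l[S]=-S\ \text{ on }B_l .
\end{aligned} \tag{5}
$$

Indeed, when the Stokes equations are tested against a field that is rigid on the particles, the boundary terms are forces and torques. These vanish, and the constant stress $2A$ contributes none.

Definition (1) is equivalent to

$$
M_lA:S=\langle U_l[A],U_l[S]\rangle . \tag{6}
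$$

To see this, note that $U_l[S]$ equals $-S(x-x_l)$ on $B_l$, up to a rigid motion. The first term of (1) is therefore

$$
\int_{\partial B_l}\Sigma(U_l[A],P_l[A])n\cdot U_l[S]=2\int_{\mathbb R^3\setminus B_l}DU_l[A]:DU_l[S].
$$

By the divergence theorem, the second term is $2|B_l|\,A:S=2\int_{B_l}DU_l[A]:DU_l[S]$.

Finally, (2) means that $v_c=u_c-Ax\in H$ satisfies

$$
\langle v_c,z\rangle=-\int\mathbb M(A+Dv_c):Dz\qquad\text{for all }z\in H. \tag{7}
$$

Since $m\le1/2$, the Lax–Milgram theorem gives a unique solution. Taking $z=v_c$ gives $\|v_c\|\le2|K|^{1/2}m$.

## 4. Three elementary lemmas

Fix $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$.

**Lemma 2 (localization).** *Let $y,z\in H$ with $z\perp W_I$. Suppose that, for each $l\in I$, we have $Dy=Dh_l$ on $B_l$, where $h_l$ is a divergence-free $C^1$ field on $B_l^*$. Then*

$$
|\langle z,y\rangle|\le C\|z\|\Big(a^3\sum_{l\in I}\sup_{B_l^*}|\nabla h_l|^2\Big)^{1/2}.
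$$

*Proof.* Fix $l$. Translate so that $x_l=0$, and subtract a constant so that $h_l(0)=0$. Since $\operatorname{div}h_l=0$, we have $\operatorname{curl}_x\big(h_l(tx)\times tx\big)=\partial_t\big(t^2h_l(tx)\big)$. Thus

$$
\psi(x)=\int_0^1h_l(tx)\times tx\,dt
$$

satisfies $\operatorname{curl}\psi=h_l$. With $\chi_a=\chi(\cdot/a)$, define

$$
\tilde h_l=\operatorname{curl}(\chi_a\psi)=\chi_ah_l+\nabla\chi_a\times\psi .
$$

This field is divergence-free, is supported in $B_l^*$, and equals $h_l$ on $B_l$. If $s=\sup_{B_l^*}|\nabla h_l|$, then $|h_l|+|\nabla\psi|\le Cas$ and $|\psi|\le Ca^2s$ on $B_l^*$. Hence $|\nabla\tilde h_l|\le Cs$ and $\|\tilde h_l\|^2\le Ca^3s^2$.

Now $y-\sum_{l\in I}\tilde h_l\in W_I$, so $\langle z,y\rangle=\langle z,\sum_{l\in I}\tilde h_l\rangle$. The $\tilde h_l$ have disjoint supports, and Cauchy–Schwarz finishes the proof. ∎

Say that $h\in H$ is *Stokes in* an open set $O$ if $\langle h,z\rangle=0$ for all divergence-free $z\in C_c^\infty(O)$.

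**Lemma 3 (interior estimate).** *If $h$ is Stokes in $B(x_0,R)$, then it is smooth there, and*

$$
\sup_{|x-x_0|\le R/4}|\nabla h|^2\le\frac C{R^3}\int_{R/2<|x-x_0|<R}|\nabla h|^2 .
$$

*Proof.* By scaling, take $x_0=0$ and $R=1$. Testing with $z=\operatorname{curl}\operatorname{curl}\xi$, for $\xi\in C_c^\infty(B(0,1))$, gives $\Delta^2h=0$. So $h$ is smooth in the ball.

Let $\Phi(x)=-|x|/8\pi$ be the fundamental solution of $\Delta^2$. For $|x|\le1/4$,

$$
\Delta^2\big(\chi(2\,\cdot)\,\Phi(\cdot-x)\big)=\delta_x+k_x ,
$$

where $|k_x|\le C$ and $k_x$ vanishes outside the shell $\{1/2\le|\cdot|<1\}$. Pairing with the biharmonic function $\nabla h$ gives $\nabla h(x)=-\int k_x\nabla h$. Now apply Cauchy–Schwarz. ∎

**Lemma 4 (test flows).** *Let $1<p<3/2$ and $\alpha=3/p-2=3\theta$. Let $g\in C_c^\infty(\Omega)^3$ with $\|g\|_{L^{p'}}\le1$, where $p'=p/(p-1)$. There is a smooth $w\in H$ such that $\langle z,w\rangle=\int g\cdot z$ for all $z\in H$, and*

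$$
\|\nabla^2w\|_{L^2}\lesssim1,\qquad \|\nabla w\|_{L^\infty}\lesssim1,\qquad |\nabla w(x+e)-\nabla w(x)|\lesssim|e|^\alpha\quad(x,e\in\mathbb R^3).
$$

*Proof.* Take $w=G*g$, where $G(x)=\frac1{8\pi}\big(\frac{\mathrm{Id}}{|x|}+\frac{x\otimes x}{|x|^3}\big)$ is the fundamental solution of the Stokes system. By Plancherel's theorem, $\|\nabla^2w\|_{L^2}\le\|g\|_{L^2}\lesssim1$.

The kernel $\nabla G$ is smooth away from $0$ and homogeneous of degree $-2$. Since $2p<3$, we have $\|\nabla G(x-\cdot)\|_{L^p(\Omega)}\lesssim1$ uniformly in $x$. Moreover,

$$
\|\nabla G(\cdot+e)-\nabla G\|_{L^p(\mathbb R^3)}\lesssim|e|^{3/p-2}.
$$

For $|e|=1$ this holds because the difference is $O(|x|^{-3})$ at infinity and $2p<3<3p$. The general case follows by scaling. Hölder's inequality now gives the two bounds on $\nabla w=\nabla G*g$. ∎

## 5. Proof of Theorem 1

Write

$$
U_l=U_l[A],\qquad r=\sum_lU_l-v,\qquad E=\sum_l\|U_l\|^2 .
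$$

Apply Lemma 2 with $h_l=-Ax$, first to $y=z=v$ and then to $y=z=U_l$ with $I=\{l\}$. By (5), this gives

$$
\|v\|^2+E\le CNa^3\lesssim\phi . \tag{8}
$$

### Step 1. The interactions are small

Let $h_l=\sum_{k\ne l}U_k$ be the field created by the other particles. It is Stokes in $O_l$, because a divergence-free test field supported in $O_l$ belongs to $W_k$ for every $k\ne l$. It also satisfies

$$
h_l=r+v-U_l .
$$

By (5), it follows that $Dr=Dh_l$ on $B_l$. Moreover $r\perp W$, since $W\subset W_l$ for each $l$.

Apply Lemma 2 with $y=z=r$, then Lemma 3 in each $O_l$, and then use that the $O_l$ are disjoint:

$$
\|r\|^2\le Ca^3\sum_l\sup_{B_l^*}|\nabla h_l|^2
\le C\phi\sum_l\int_{O_l}|\nabla(r+v-U_l)|^2
\le C\phi\,\big(\|r\|^2+\|v\|^2+E\big). \tag{9}
$$

Choose $\varepsilon_0$ so that the last constant satisfies $C\varepsilon_0\le1/2$. We can then absorb $\|r\|^2$ into the left side, and (8) gives

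$$
\|r\|\lesssim\phi . \tag{10}
$$

### Step 2. The case $1<p<3/2$

Take $g$ and $w$ as in Lemma 4. Then $\int g\cdot(u_N-u_c)=\langle v-v_c,w\rangle$. By (7), this equals

$$
-\langle r,w\rangle
+\Big(\sum_l\langle U_l,w\rangle+\int\mathbb M_NA:Dw\Big)
+\int(\mathbb M-\mathbb M_N)A:Dw
+\int\mathbb M Dv_c:Dw .
$$

Call these four terms $T_1,\dots,T_4$.

For $T_1$, apply Lemma 2 with $z=r$ and $y=h_l=w$. By (4) and (10),

$$
|T_1|\lesssim(Na^3)^{1/2}\|r\|\lesssim\phi^{3/2}.
$$

For $T_2$, let $L_l$ be the mean of $\nabla w$ over $B(x_l,a)$. It is trace-free, so its symmetric part $S_l$ lies in $\mathbb S$. By the definition of $\mathbb M_N$ and (6),

$$
T_2=\sum_l\big(\langle U_l,w\rangle+M_lA:S_l\big)=\sum_l\big\langle U_l,\;w+U_l[S_l]\big\rangle .
$$

On $B_l$ we have $D(w+U_l[S_l])=D(w-L_lx)$. On $B_l^*$ we have $|\nabla w-L_l|\lesssim a^\alpha$. Lemma 2 with $I=\{l\}$, followed by Cauchy–Schwarz and (4), gives

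$$
|T_2|\lesssim a^{3/2+\alpha}\sum_l\|U_l\|\lesssim a^\alpha(\phi E)^{1/2}.
$$

The last two terms are immediate:

$$
|T_3|\lesssim\eta\,\|\nabla^2w\|_{L^2}\lesssim\eta,\qquad
|T_4|\le m\,\|v_c\|\,|K|^{1/2}\|\nabla w\|_{L^\infty}\lesssim m^2 .
$$

Taking the supremum over $g$, we obtain

$$
\|u_N-u_c\|_{L^p(\Omega)}\lesssim\eta+m^2+\phi^{3/2}+a^\alpha(\phi E)^{1/2}. \tag{11}
$$

By (4) and (8), the last term is $\lesssim a^{3\theta}\phi\lesssim\phi^{1+\theta}$. Also $\phi^{3/2}\le\phi^{1+\theta}$. This proves (3) for $1<p<3/2$.

### Step 3. The case $1\le p\le6/5$

We bound $E$ in a second way. Let $\zeta(x)=\sum_l\chi((x-x_l)/a)$, which equals $1$ on the support of $\mathbb M_N$. By (6) and (4),

$$
E=\int\zeta\;\mathbb M_NA:A\lesssim\eta\,\|\nabla\zeta\|_{L^2}+m\,\|\zeta\|_{L^1}\lesssim\frac{\eta\,\phi^{1/2}}a+m\phi .
$$

Put $\delta=\eta+m^2+\phi^{3/2}$. Since $a\lesssim\phi^{1/3}\le\phi^{1/4}$,

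$$
a\phi E\lesssim\eta\,\phi^{3/2}+m\,\phi^{9/4}\le\delta\cdot\delta+\delta^{1/2}\delta^{3/2}=2\delta^2 .
$$

Now use (11) with $p=6/5$, for which $\alpha=1/2$. It gives $\|u_N-u_c\|_{L^{6/5}(\Omega)}\lesssim\delta$. By Hölder's inequality, the same bound holds in $L^p(\Omega)$ for $1\le p\le6/5$. This is the last assertion of the theorem. It contains (3) for $p=1$, since $3/2>4/3$. ∎

## 6. Two complements

Neither is needed for Theorem 1.

### 6.1. A quadratic error for small particles

**Proposition 5.** *Under the hypotheses of Theorem 1, with $|A|=1$, one has $\|r\|\le C\phi\,(Na^3)^{1/2}$. For $1<p<3/2$, the term $\phi^{1+\theta}$ in (3) can be replaced by $\phi^2+a^{3\theta}\phi$.*

In particular, this term becomes $\phi^2$ as $a\to0$ at fixed $\phi$. For spheres, the bound on $r$ corresponds to the one-reflection case of Höfer's $\dot H^1$ estimate [H].

*Proof.* Let $\Gamma$ be the union of the shells $\{d/4<|x-x_l|<d/2\}$. We claim that

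$$
z\perp W\quad\Longrightarrow\quad\|\nabla z\|_{L^2(\Gamma)}\le C\phi^{1/2}\|z\| . \tag{12}
$$

Let $y\in H$ represent the functional $\xi\mapsto\int_\Gamma\nabla z:\nabla\xi$. Then $\|y\|\le\|\nabla z\|_{L^2(\Gamma)}$, and $y$ is Stokes in each of the disjoint balls $B(x_l,d/4)$. Lemma 2 with $h_l=y$, followed by Lemma 3, gives

$$
\|\nabla z\|_{L^2(\Gamma)}^2=\langle z,y\rangle\le C\phi^{1/2}\|z\|\,\|y\| .
$$

This proves (12).

By Lemma 3, the integrals in (9) may be taken over $O_l\cap\Gamma$. Applying (12) to $v$ and to each $U_l$ then improves (9) to

$$
\|r\|^2\le C\phi\|r\|^2+C\phi^2\big(\|v\|^2+E\big).
$$

Absorbing as before and using (8) gives the bound on $r$. Step 2 now yields $|T_1|\lesssim\phi^2$, while still $|T_2|\lesssim a^{3\theta}\phi$. ∎

### 6.2. The normalization in (2) is forced

Write $u_c[\mathbb M]$ for the solution of (2). The equation printed in [HW] has solution $u_c[2\mathbb M]$. We show that (3) cannot hold for it.

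Divide $K=[0,1]^3$ into $j^3$ equal cubes, and put a ball of radius $a=\phi^{1/3}/j$ at the centre of each. Let $j\to\infty$ with $\phi$ fixed and small. Then $\mathbb M_N$ converges to $\mathbb M=\frac{20\pi}3\phi\,\mathbf 1_K$ weakly in $L^2(K)$, and hence strongly in $\dot H^{-1}$ by Rellich's theorem. If (3) also held for $u_c[2\mathbb M]$, Theorem 1 would give

$$
\|u_c[2\mathbb M]-u_c[\mathbb M]\|_{L^1(\Omega)}\lesssim\phi^{4/3}.
$$

On the other hand, (7) gives $u_c[t\mathbb M]-Ax=t\phi\,v_1+O(\phi^2)$ in $H$ for $t=1,2$, where $v_1$ is defined by

$$
\langle v_1,z\rangle=-\frac{20\pi}3\int_KA:Dz\qquad(z\in H).
$$

The field $v_1$ does not depend on $\phi$. It is nonzero, as one sees by taking $z$ with $Dz=A$ on $K$. For $\Omega$ large enough, the difference above therefore has size comparable to $\phi$. This is a contradiction as $\phi\to0$.
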